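# Lattice Schwarzian Boussinesq systems: all Lax pairs, conservation laws and symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** All Lax pairs, conservation laws and symmetries of the two-component lattice Schwarzian Boussinesq system are determined, with no bound on their order and with arbitrary explicit dependence on the lattice site. The same is done for the modified and the Schwarzian lattice Gel'fand–Dikii systems of every rank. These systems, and all systems obtained from them by introducing potentials, are shown to correspond to subalgebras of one explicit Lie algebra.

## 1 Introduction

This paper is devoted to the two-component system

$$
\begin{aligned}
g_{n+1,m+1}&=\frac{g_{n+1,m}\Delta_nf_{n,m}-g_{n,m+1}\Delta_mf_{n,m}}{f_{n+1,m}-f_{n,m+1}},\\
f_{n+1,m+1}&=\frac{\alpha^3(\Delta_nf_{n,m})(\Delta_ng_{n,m})f_{n,m+1}-\beta^3(\Delta_mf_{n,m})(\Delta_mg_{n,m})f_{n+1,m}}{\alpha^3(\Delta_nf_{n,m})(\Delta_ng_{n,m})-\beta^3(\Delta_mf_{n,m})(\Delta_mg_{n,m})},
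\end{aligned}\tag{1}
$$

both of whose fields solve the lattice Schwarzian Boussinesq equation of [13]. It first arose as a Bäcklund transformation in [1]. Xenitidis and Nijhoff [21] derived it, along with two companion systems, from the lattice modified Boussinesq system [14] by introducing potentials for conservation laws. They also supplied a Lax pair and hierarchies of symmetries and canonical conservation laws. Here we find *all* Lax pairs, conservation laws and symmetries of (1), and *all* systems that can be reached by introducing potentials. We do so in every rank.

Analogues of these systems in higher rank are studied in [2, 5, 6], and a $\mathrm{PGL}(3)$-invariant formulation is given in [15]. Infinite sequences of conservation laws are constructed in [3, 8, 12, 22]. These are existence results. As far as we know, exhaustive lists for integrable quadrilateral equations of this type have been obtained only on prescribed small stencils, as in [16, 17] for scalar equations. Gauge invariants of discrete Lax pairs are studied in [10]. The result closest to ours concerns differential equations: Igonin [9], extending [11, 20], described the coverings of the KdV and Krichever–Novikov equations by fundamental Lie algebras.

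We start from the system satisfied by the differences of $f$ and $g$, which has an analogue for each $N\ge2$, with $N=3$ the Boussinesq case. We show that its fundamental Lie algebra is

$$\mathfrak f=\mathfrak r\oplus\mathfrak{gl}_{N-1}[[t]]\oplus\mathfrak{gl}_{N-1}[[s]]\oplus\mathbb C .$$

Here $\mathfrak r$ consists of the traceless rational $N\times N$ matrices with poles only at $\alpha^N$ and $\beta^N$ that are strictly lower triangular at $0$ and upper triangular at $\infty$. Systems such as (1) correspond to subalgebras $\mathfrak p\subset\mathfrak f$. Their Lax pairs, of any order and with values in any complex Lie group, correspond to homomorphisms of $\mathfrak p$ (Theorem 5).

We then obtain bases of the conservation laws and the symmetries (Theorems 6 and 7). Each basis consists of one infinite sequence for each lattice direction and exactly the following number of further elements.

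| system | further conservation laws | further symmetries |
|---|---|---|
| two-component system (1) | $8$ | $5$ |
| modified Gel'fand–Dikii | $2N+1$ | $2N-1$ |
| Schwarzian Gel'fand–Dikii | $N^2+N-1$ | $N^2$ |

The proofs use formal diagonalisation [8, 12] and the dressing action of loop algebras, cf. [18]. The key point is that certain dressing transformations leave a solution unchanged on a half-plane, and therefore extend canonically to any auxiliary field. The idea of lifting in this way and then identifying a central extension is borrowed from cocycle rigidity in dynamics [4, 19].

Section 2 fixes the notation and the class of functions. Section 3 constructs the dressing action, and Section 4 classifies coverings and Lax pairs. The last two sections treat conservation laws and symmetries.

## 2 Notation

We write $x=(n,m)$, $e_1=(1,0)$ and $e_2=(0,1)$, and $\Delta_n,\Delta_m$ for the forward differences. Fix $N\geq2$ and distinct nonzero numbers $p=\alpha^N$, $q=\beta^N$. The *edge system* involves fields $a_x^{(i)},b_x^{(i)}$, $i\in\mathbb Z/N$, with $\prod_ia^{(i)}_x=1/p$ and $\prod_ib^{(i)}_x=1/q$:

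$$
a^{(i+1)}_{x+e_2}=a^{(i)}_x\,\frac{a_x^{(i+1)}-b_x^{(i+1)}}{a_x^{(i)}-b_x^{(i)}},\qquad
b^{(i+1)}_{x+e_1}=b^{(i)}_x\,\frac{a_x^{(i+1)}-b_x^{(i+1)}}{a_x^{(i)}-b_x^{(i)}}.\tag{2}
$$

It is the condition $L_{x+e_2}M_x=M_{x+e_1}L_x$, where

$$L_x=1-A_x,\qquad A_x=\sum_{i<N}a_x^{(i)}E_{i+1,i}+z\,a_x^{(N)}E_{1N},$$

the $E_{ij}$ are matrix units, and $M_x$ is built from $b_x$ in the same way. We put

$$t=\det L_x=1-z/p,\qquad s=\det M_x=1-z/q.$$

The monomial $z^kE_{ij}$ is given the *degree* $kN+i-j$, so $A_x$ has degree one.

We fix a *reference solution*, marked by $\circ$. We require that for all $x$ and $i$ it has $a_x^{(i)}\ne b_x^{(i)}$, that $L_{x+e_1}L_x$ has rank $N-1$ at $z=p$, and that $M_{x+e_2}M_x$ has rank $N-1$ at $z=q$. The solution $a^{(i)}=1/\alpha$, $b^{(i)}=1/\beta$ qualifies, and so does any solution with generic initial data.

Any two adjacent edges of a square determine the other two. For the edges at $x$ this is (2). For those at $x+e_1+e_2$, invert (2) using $a_{x+e_2}-b_{x+e_1}=a_x-b_x$. In the remaining cases $L_{x+e_2}M_x$ is known, and its kernels at $p$ and $q$ determine $L_x$ and $M_x$. Hence the values of $a$ on one row and of $b$ on one column are coordinates on the solutions.

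A *function* is a germ, at the reference solution, of a holomorphic function of finitely many coordinates. Logarithms are normalised to vanish on the reference solution. A family of functions $F_x$ is *local* if, for some $k$ independent of $x$, it depends only on $a_{n+j,m}$ and $b_{n,m+j}$ with $-k\le j<k$. Its explicit dependence on $x$ is arbitrary. Every expression on a bounded stencil can be brought to this form by means of (2).

A *covering* adds fields $w_x\in\mathbb C^d$ subject to compatible equations $w_{x+e_i}=\mathcal F^i_x(w_x)$, which are local in $a,b$ and invertible in $w_x$. Reference values $w^\circ_x$ solving them are part of the data. On a covering, local families may also depend on $w_x$. A *map of coverings* is a local substitution $w_x\mapsto w'_x$ respecting the equations and the reference values. An invertible one is an *equivalence*.

A *Lax pair* of a covering, with values in a complex Lie group $H$, is a pair of local $H$-valued families with $\mathsf L_{x+e_2}\mathsf M_x=\mathsf M_{x+e_1}\mathsf L_x$. A *gauge transformation* replaces it by $\gamma_{x+e_1}\mathsf L_x\gamma_x^{-1}$, $\gamma_{x+e_2}\mathsf M_x\gamma_x^{-1}$ with $\gamma$ local. For $H=(\mathbb C,+)$ a Lax pair is a *conservation law* $\Delta_m\rho=\Delta_n\sigma$, and the laws $(\Delta_n\gamma,\Delta_m\gamma)$ are *trivial*. A *symmetry* is a vector field $D$ on the solutions for which $Da_x$, $Db_x$ and $Dw_x$ are local.

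Three coverings are of particular interest.

- **The modified system.** The field is $\nu_x=\operatorname{diag}(\nu_x^{(i)})$, with $\det\nu_x=1$ and
$$\nu^{(i+1)}_{x+e_1}=\alpha a_x^{(i)}\nu_x^{(i)},\qquad \nu^{(i+1)}_{x+e_2}=\beta b_x^{(i)}\nu_x^{(i)}.$$
For $N=3$ and $\nu=\operatorname{diag}(v/u,1/v,u)$ this is the modified Boussinesq system used in [21].

- **The Schwarzian system.** The field $G_x$ is lower unitriangular, with $G_{x+e_1}=L_x|_{z=0}\,G_x$ and $G_{x+e_2}=M_x|_{z=0}\,G_x$. For $N=2$ this is the cross-ratio equation. For $N=3$ we write $G_{21}=-f$, $G_{32}=-g$, $G_{31}=h$.

- **The two-component system.** Here $N=3$ and only $f,g$ are kept, so $a^{(1)}=\Delta_nf$, $a^{(2)}=\Delta_ng$, $b^{(1)}=\Delta_mf$ and $b^{(2)}=\Delta_mg$. The cases $i=1$ and $i=3$ of (2) are the two equations (1).

The two companion systems of [21] result from (1) on replacing $(g,f)$ by $(h,1/f)$ and by $(1/g,r)$. Our results for (1) therefore cover them as well.

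## 3 Wave functions and the dressing action

In this section we replace the initial data by the Taylor coefficients of two wave functions. In these coordinates two loop algebras act on the solutions.

Let $\mathfrak g=\mathfrak{sl}_N=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+$. Here $\mathfrak n^+$ is spanned by the $E_{1j}$ and $\mathfrak n^-$ by the $E_{j1}$, $j>1$, while $\mathfrak l\cong\mathfrak{gl}_{N-1}$ is block diagonal. Put $\Pi=E_{11}$ and $E=\Pi-1/N$. Then $\operatorname{ad}E=\pm1$ on $\mathfrak n^\pm$, and $t^\Pi=\operatorname{diag}(t,1,\dots,1)$.

A *frame* of a solution consists of matrices $U_x\in GL_N[[t]]$ and $V_x\in GL_N[[s]]$, with $\det U_x=s^m$ and $\det V_x=t^n$, such that

$$\Psi_x=(U_xt^{n\Pi},\,V_xs^{m\Pi})\quad\text{satisfies}\quad\Psi_{x+e_1}=L_x\Psi_x,\quad\Psi_{x+e_2}=M_x\Psi_x.\tag{3}$$

We denote the first column of $U_x$ by $\psi_x$ and the first row of $U_x^{-1}$ by $\psi_x^*$.

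**Lemma 1.** *Frames exist, and $(U_x,V_x)$ may be prescribed freely near its reference value at any one vertex. The line of $\psi_x$ modulo $t^k$ and the values $a_{n+j,m}$, $0\le j<k$, determine each other holomorphically. So do the line of $\psi^*_x$ modulo $t^k$ and the values $a_{n+j,m}$, $-k\le j<0$. The same holds for $V_x$ and $b_{n,m+j}$.*

*Proof.* Fix a row and omit $m$. The adjugate of $L$ is $L^\sharp=1+A+\dots+A^{N-1}$. At $t=0$ it has rank one and no zero entries. By the rank condition $L^\sharp_nL^\sharp_{n+1}\ne0$ there, and hence $L_n^\sharp\cdots L^\sharp_{n+k-1}\neq0$ there.

Thus $L_{n+k-1}\cdots L_n$, whose determinant is $t^k$, has Smith form $t^{k\Pi}$. The solutions of

$$L_{n+k-1}\cdots L_n\,\psi\equiv0\pmod{t^k}$$

therefore form a line, spanned by any column of $L_n^\sharp\cdots L^\sharp_{n+k-1}$. These lines are compatible as $k$ grows, and they define a series $\psi$. Likewise the congruences $\psi^*L_{n-1}\cdots L_{n-k}\equiv0$ define a row $\psi^*$. The rank condition gives $\psi^*\psi\ne0$ at $t=0$.

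Let $U_n$ have first column $\psi$, a basis of $\ker\psi^*$ as its other columns, and the required determinant. The congruences say precisely that

$$U_{n+k}=L_{n+k-1}\cdots L_nU_nt^{-k\Pi},\qquad U_{n-k}^{-1}=t^{-k\Pi}U_n^{-1}L_{n-1}\cdots L_{n-k}$$

are regular. Since $M$ is invertible at $t=0$, it carries these matrices to the other rows.

Conversely, let $\psi$ be given modulo $t^k$. At $t=0$ the condition $L_n\psi=0$ reads $\psi^{(i+1)}=a_n^{(i)}\psi^{(i)}$ for $i<N$ and $\psi^{(1)}=pa_n^{(N)}\psi^{(N)}$, so it determines $a_n$. The next column $L_n\psi/t$ is then known modulo $t^{k-1}$, and we iterate. The row $\psi^*$ and the matrix $V$ are treated in the same way. ∎

From now on functions may depend on the frame. Put

$$\mathfrak a=\mathfrak g((t))\oplus\mathfrak g((s)),\qquad\mathfrak k=\mathfrak g[[t]]\oplus\mathfrak g[[s]],\qquad\mathfrak m=\mathfrak l[[t]]\oplus\mathfrak l[[s]].$$

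Let $\mathfrak k_k\subset\mathfrak k$ and $\mathfrak m_k\subset\mathfrak m$ consist of the pairs divisible by $(t^k,s^k)$. Lemma 1 gives the following criterion.

**(L)** *A family $F_x$ is local if and only if there is a $k$ such that every $F_x$, written in terms of $(U_x,V_x,w_x)$, is invariant under infinitesimal right multiplication of $(U_x,V_x)$ by $\mathfrak m+\mathfrak k_k$.*

Let $R$ be the ring of rational functions on the Riemann sphere with poles only at $p$ and $q$, and let

$$\mathfrak r=\{r\in\mathfrak g\otimes R:\ r(0)\text{ strictly lower triangular},\ r(\infty)\text{ upper triangular}\}.$$

Equivalently, $r$ has degrees $\ge1$ when expanded at $0$ and degrees $\le0$ when expanded at $\infty$. Expansion at $p$ and $q$ embeds $\mathfrak r$ in $\mathfrak a$. The principal parts fix $r$ up to a constant, and the two triangularity conditions fix the constant. Hence $\mathfrak a=\mathfrak r\oplus\mathfrak k$.

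For $v\in\mathfrak a$ write $\Psi_xv\Psi_x^{-1}=r_x(v)+\kappa_x(v)$ according to this splitting, and set

$$\delta_v\Psi_x=\Psi_xv-r_x\Psi_x=\kappa_x\Psi_x,\qquad\delta_vL_x=L_xr_x-r_{x+e_1}L_x,\tag{4}$$

and similarly for $M_x$. These formulas respect (3). Since also $\delta_vL_x=\kappa_{x+e_1}L_x-L_x\kappa_x$, this variation has no pole at $p$ or $q$ and is a polynomial. Its expansions at $0$ and $\infty$ show that it is homogeneous of degree one, and $\operatorname{tr}L_x^{-1}\delta_vL_x=0$. So it preserves the form and the determinant of $L_x$, and $\delta_v$ is a vector field on framed solutions.

The $\mathfrak r$-part of $[\kappa_x(v),r_x(u)]$ is $\delta_vr_x(u)$. Therefore

$$\delta_vr_x(u)-\delta_ur_x(v)+[r_x(v),r_x(u)]=r_x([v,u]),\tag{5}$$

which gives $[\delta_v,\delta_u]=\delta_{[v,u]}$. We need two properties of this action.

- **Half-planes.** If $v\in\mathfrak g((t))$ and $t^{n\Pi}vt^{-n\Pi}$ is regular, then $r_x(v)=0$. So for $v\in\mathfrak n^\pm((t))$ the field $\delta_v$ kills $a_x$ and $b_x$ on a half-plane $\pm n\gg0$. For $v\in\mathfrak n^\pm((s))$ it does so on a half-plane $\pm m\gg0$. We call the elements of these four spaces *half-plane elements*, of type $t$ or $s$. They generate $\mathfrak a$. For $\ell\in\mathfrak m$, the field $\delta_\ell$ kills all $a_x$ and $b_x$.

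- **Transitivity.** The fields $\delta_v$ with $v\in\mathfrak g((s))$ already span the tangent space to any finite set of frame coordinates. Indeed, choose $r\in\mathfrak r$ with its only pole at $q$ and with a prescribed jet at $p$, and choose any $\kappa\in\mathfrak g[[s]]$. Then $v=V_0^{-1}(r+\kappa)V_0$ gives $\delta_vU_0=-rU_0$ and $\delta_vV_0=\kappa V_0$. The same holds for $\mathfrak g((t))$.

## 4 Coverings and Lax pairs

We now show that the dressing action extends to every covering, and that the extension determines the covering.

Consider a covering and a half-plane element $v$. Extend $\delta_v$ by requiring $\delta_vw_x=0$ at one vertex deep inside the half-plane of $v$. The covering equations propagate this condition to all such vertices. More precisely, there is a $k$, depending only on the covering, such that

$$\delta_vw_x=0\quad\text{whenever}\quad t^{n\Pi}vt^{-n\Pi}=O(t^k),\tag{6}$$

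and similarly for type $s$. For $\ell\in\mathfrak m$, let $\varepsilon_\ell$ be the extension of $\delta_\ell$ that kills every $w_x$.

A vector field is determined by its values on the frame and on a single $w_x$. Choosing $x$ deep in a half-plane, or in the intersection of two, we find

$$[\varepsilon_\ell,\delta_v]=\delta_{[\ell,v]},\qquad[\delta_v,\delta_u]=0\quad\text{for $v$ of type $t$ and $u$ of type $s$}.\tag{7}$$

Let $\hat{\mathfrak a}=\mathfrak a\oplus\mathbb CK_t\oplus\mathbb CK_s$ be the central extension with bracket

$$[u,v]+\operatorname{Res}_{t=0}\operatorname{tr}(v\,du)\,K_t+\operatorname{Res}_{s=0}\operatorname{tr}(v\,du)\,K_s.$$

We use Garland's theorem [7] that $\mathfrak g[t,t^{-1}]\oplus\mathbb CK_t$ is the universal central extension of $\mathfrak g[t,t^{-1}]$. That is, it has a homomorphism, compatible with the projections, to every central extension.

**Proposition 2.** *On any covering, the fields $\delta_v$ of the half-plane elements extend to an action $\delta$ of $\hat{\mathfrak a}$, in which every function is killed by some $\mathfrak k_k$. The fields $\eta_\ell=\varepsilon_\ell-\delta_\ell$ form an action of $\mathfrak m$ that commutes with $\delta$, kills the frame, and vanishes on some $\mathfrak m_k$.*

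*Proof.* Let $\mathfrak L$ be the Lie algebra generated by the $\delta_v$, $v\in\mathfrak n^\pm[t,t^{-1}]$, and the $\varepsilon_\ell$, $\ell\in\mathfrak l[t]$. Let $Z$ be the ideal of its elements that kill the frame. The algebra $\mathfrak g((t))$ is simple, so it acts faithfully on frames, and $\mathfrak L/Z=\mathfrak g[t,t^{-1}]$. We first show that every $\delta_v$ commutes with $Z$.

Let $C$ be the field of meromorphic functions killed by all $\delta_u$ of type $s$. In this paragraph, linear algebra is over the field of all meromorphic functions. By transitivity, a linear combination of differentials $dF$, $F\in C$, vanishes as soon as its $dw_0$-component does. So these differentials have a finite basis $dF_1,\dots,dF_j$. The elements of $Z$ are combinations of the $d$ fields $\partial/\partial w_0$, so their span has a finite basis $\zeta_1,\dots,\zeta_l\in Z$. By (7), all elements of $Z$ commute with the $\delta_u$ of type $s$. Their coefficients in this basis therefore lie in $C$.

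For large $k$, the field $\varepsilon_{t^kE}$ kills $w_0$, the $F_i$ and the $\zeta_iw_0$. It therefore kills $C$ and commutes with each $\zeta_i$, so it centralises $Z$. The centraliser of an ideal is an ideal, and

$$[\varepsilon_{t^kE},\delta_{t^{-k}v}]=\pm\delta_v .$$

Hence every $\delta_v$ centralises $Z$.

The $\delta_v$ thus generate a central extension of $\mathfrak g[t,t^{-1}]$. Garland's theorem gives a homomorphism $\hat\delta$ to it. Both $\hat\delta_v-\delta_v$ and $\hat\delta_E-\varepsilon_E$ lie in $Z$, so for half-plane elements

$$\pm\hat\delta_v=[\hat\delta_E,\hat\delta_v]=[\hat\delta_E,\delta_v]=[\varepsilon_E,\delta_v]=\pm\delta_v.$$

By (6), a given function is killed by $t^k\mathfrak n^\pm[t]$ for large $k$. Taking brackets, it is killed by $t^{2k}\mathfrak g[t]$. The action therefore extends to Laurent series. The same argument applies to type $s$, and the two actions commute by (7).

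Finally, for polynomial $\ell$ of type $t$ we have $\eta_\ell\in Z$, so $\eta_\ell$ commutes with $\delta$. Since $\varepsilon$ and $\delta$ are both actions of $\mathfrak m$, so is $\eta$. For $\ell\in\mathfrak m_k$ with $k$ large, both $\varepsilon_\ell$ and $\delta_\ell$ kill $w_0$, so $\eta_\ell=0$. ∎

By (4), the stabiliser of the reference frame in $\mathfrak a$ is $(\Psi^\circ_0)^{-1}\mathfrak r\,\Psi_0^\circ\cong\mathfrak r$. Let $\hat{\mathfrak r}$ be its preimage in $\hat{\mathfrak a}$, and put $\hat{\mathfrak f}=\hat{\mathfrak r}\oplus\mathfrak m$. Through $\delta$ and $\eta$, this algebra acts on the *fibre* of the covering, which is the germ of the $w_0$-space over the reference frame.

**Proposition 3.** *Restriction to the fibres is a bijection from maps of coverings to $\hat{\mathfrak f}$-equivariant maps of fibres that preserve the reference points.*

*Proof.* By (6), a map of coverings intertwines the fields $\delta_v$ of the half-plane elements. It also intertwines the $\varepsilon_\ell$, so its restriction is equivariant.

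For the converse, choose $k$ such that $\mathfrak k_k$ kills $w_0$. As $\mathfrak k_k$ is an ideal of $\mathfrak k$, it also kills $\delta_\kappa w_0$ for all $\kappa\in\mathfrak k$. So $\mathfrak k/\mathfrak k_k$ acts on the finite-dimensional space of $w_0$ and the $k$-jets of $(U_0,V_0)$. On the jets it acts simply transitively. By the Frobenius theorem there are unique $\mathfrak k$-invariant coordinates $\bar w$ that equal $w_0$ on the fibre.

Let $\Omega$ be an equivariant map from this fibre to the fibre of a second covering $w'$. Its only possible extension is $\bar w'=\Omega(\bar w)$, and this extension intertwines $\mathfrak k$. For $\xi\in\hat{\mathfrak a}\oplus\mathfrak m=\mathfrak k\oplus\hat{\mathfrak f}$ put

$$e(\xi)=\xi(\Omega^*\bar w')-\Omega^*(\xi\bar w').$$

Every $e(\xi)$ vanishes on the fibre, and $\delta_\kappa e(\xi)=e([\kappa,\xi])$ for $\kappa\in\mathfrak k$. So all derivatives of $e(\xi)$ vanish on the fibre, and $e(\xi)=0$.

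The extension thus intertwines $\delta$, $\eta$ and $\varepsilon$. Apply (6) to both coverings. It shows that the family $\Omega^*w'_x$ satisfies (L) with a $k$ independent of $x$. This family is therefore local. ∎

Vector fields that kill the frame and commute with $\delta$ depend only on $\bar w$. Hence, if $\Omega$ relates two such fields on the fibres, its extension relates them everywhere.

A Lax pair of the edge system defines the covering $\Phi_{x+e_1}=\mathsf L_x\Phi_x$, $\Phi_{x+e_2}=\mathsf M_x\Phi_x$, with $\Phi^\circ_0=1$. Right multiplications of $\Phi$ commute with $\delta$ and $\varepsilon$, as one checks at a distant vertex. So on the fibre

$$\xi\,\Phi_0=-\pi(\xi)\Phi_0$$

for a homomorphism $\pi:\hat{\mathfrak f}\to\mathfrak h=\operatorname{Lie}H$. We compute $\pi$ for three standard Lax pairs.

- **Jets of the rational Lax pair.** Let $T_x(z)$ solve the linear problem (3) on the reference solution, with $T_0=1$. Consider
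$$T_{x+e_1}^{-1}L_xT_x,\qquad T_{x+e_2}^{-1}M_xT_x .$$
At $\infty$, the matrices $T_x^{\pm1}$ have degrees $\le\pm(n+m)$. So this pair lies in $SL_N(R)$, and it is lower unitriangular at $0$ and upper triangular at $\infty$. Reduce it modulo a nonzero ideal $J\subset R$ that vanishes at $0$ and $\infty$. This gives a Lax pair in a group with Lie algebra $\mathfrak r/(\mathfrak g\otimes J)$.

  By (4) and (5), the formula $\delta_v\Phi_x=-T_x^{-1}r_x(v)T_x\Phi_x$ is consistent with the covering and defines an action of $\mathfrak a$. It satisfies (6), so it is the action of Proposition 2, and $\eta=0$. Hence $\pi$ is the projection onto $\mathfrak r/(\mathfrak g\otimes J)$.

- **The diagonal blocks at $p$ and $q$.** Write $U_x=\hat U_x\mu_x$, where $\mu_x$ is block diagonal and $\hat U_x\in U_x^\circ\exp\mathfrak n^-[[t]]\exp\mathfrak n^+[[t]]$. By (L), the Taylor coefficients of $\hat U_x$ are local. So are those of
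$$\mu_{x+e_1}\mu_x^{-1}=\hat U_{x+e_1}^{-1}L_x\hat U_xt^{-\Pi},\qquad\mu_{x+e_2}\mu_x^{-1}=\hat U_{x+e_2}^{-1}M_x\hat U_x.$$
Modulo $t^k$ these form a Lax pair. The matrix $\mu_x^{-1}\Phi_x$ does not depend on $x$. Evaluating it deep in the half-planes shows that $\hat{\mathfrak a}$ kills it, while $\varepsilon_\ell$ multiplies it on the left by $-\ell$. Together with the same construction for $V$, this gives the projection onto $\mathfrak m/\mathfrak m_k$.

- **The tau-function law.** Put $\varphi_x=\sum_i\log(U_x)_{i1}|_{t=0}$ and $\varphi'_x=\sum_i\log(V_x)_{i1}|_{s=0}$. At $t=0$, the matrix $M_x$ multiplies the entries of $\psi_x$ by the factors $1-b^{(i)}/a^{(i)}$. Hence
$$\Delta_m\varphi=\Delta_n\varphi'=\omega:=\sum_i\log(a^{(i)}-b^{(i)}).$$
At $t=0$, the matrix $L^\sharp_x=\psi_x\psi^*_{x+e_1}$ has unit diagonal, and $\psi^*_{x+e_1}\psi_{x+e_1}=1$. So $\sum_i\psi^{(i)}_{x+e_1}/\psi^{(i)}_x=1$ there, which gives
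$$\Delta_n\varphi=\varrho:=\sum_i\log\lambda^{(i)}-N\log\sum_i\lambda^{(i)},\qquad\lambda^{(i)}=\prod_{j<i}\frac{a^{(j)}_{x+e_1}}{a^{(j)}_x}.$$
The same formula with $b$ and $e_2$ gives $\varsigma:=\Delta_m\varphi'$. Define $\tau$ by $\Delta_n\tau=\varphi$, $\Delta_m\tau=\varphi'$ and $\tau_0=0$. The differences of $\Theta=n\varphi+m\varphi'-\tau$ form the local conservation law
$$\rho=(n+1)\varrho+m\omega,\qquad\sigma=n\omega+(m+1)\varsigma.\tag{8}$$
For scalar equations, laws of this shape appear in [16].

  Let $\chi$ be the character of (8), and let $w_x=w_0+\Theta_x$ be its potential. By (6),
$$\delta_vw_0=\sum_{j\ge0}\delta_v\varphi_{j,0}\ \text{ for }v\in\mathfrak n^+((t)),\qquad\delta_vw_0=-\sum_{j<0}\delta_v\varphi_{j,0}\ \text{ for }v\in\mathfrak n^-((t)).$$
This vanishes for $v=E_{12}$, $E_{21}$ and $tE_{21}$, and it equals $\delta_v\varphi_0$ for $v=t^{-1}E_{12}$. In $\hat{\mathfrak a}$ we have $K_t=[tE_{21},t^{-1}E_{12}]-[E_{21},E_{12}]$. Since $\delta_{tE_{21}}\varphi_0=0$, we obtain
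$$\delta_{K_t}w_0=\delta_{tE_{21}}\delta_{t^{-1}E_{12}}\varphi_0=\delta_{E_{22}-E_{11}}\varphi_0=-N.$$
Thus $\chi(K_t)\ne0$.

The two projections and $\chi$ define a surjection with one-dimensional kernel,

$$\hat{\mathfrak f}\longrightarrow\mathfrak f:=\mathfrak r\oplus\mathfrak m\oplus\mathbb C.\tag{9}$$

The next lemma shows that nothing is lost in passing to $\mathfrak f$. It is a version of Igonin's result on subalgebras of finite codimension in current algebras [9].

**Lemma 4.** *A subalgebra $\hat{\mathfrak p}\subset\hat{\mathfrak f}$ of finite codimension contains the kernel of (9). Its image contains $\mathfrak g\otimes J$ for some nonzero ideal $J\subset R$.*

*Proof.* Let $B$ be the set of $F\in R$ such that $\mathfrak g\otimes F$ lies in the image of $\hat{\mathfrak p}\cap\hat{\mathfrak r}$ in $\mathfrak r$. It has finite codimension, and it is closed under multiplication because $[\mathfrak g,\mathfrak g]=\mathfrak g$. The kernel $I$ of $B\to\operatorname{End}(R/B)$ is then a nonzero ideal of $R$. Since $\chi$ kills commutators, the image of $\hat{\mathfrak p}$ in $\mathfrak f$ contains $\mathfrak g\otimes I^2$.

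The ideal $I$ is dense in $\mathbb C((t))$, so there are $F_1,F_2\in I$ with $\operatorname{Res}_{t=0}F_2\,dF_1\ne0$. Lift $EF_1$ and $EF_2$ to $\hat{\mathfrak p}\cap\hat{\mathfrak r}$. Their bracket is central, with $K_t$-coefficient $\operatorname{tr}(E^2)\operatorname{Res}_{t=0}F_2\,dF_1\ne0$. Conjugation by $\Psi_0^\circ$ adds no term here, because $\operatorname{tr}(Y\,dY)=0$ for $Y=(\Psi_0^\circ)^{-1}E\Psi^\circ_0$. This bracket is killed by $\chi$, so it spans the kernel of (9). ∎

We call a subalgebra $\mathfrak p\subset\mathfrak f$ *open* if it has finite codimension and contains some $\mathfrak m_k$. A homomorphism of $\mathfrak p$ is *continuous* if it kills some $\mathfrak m_k$.

By Lemma 4, an open $\mathfrak p$ contains an ideal $(\mathfrak g\otimes J)\oplus\mathfrak m_k$. The three standard pairs combine into one Lax pair $(\mathcal L,\mathcal M)$, which equals $1$ on the reference solution. It takes values in a group $\mathcal G$ whose Lie algebra is the quotient of $\mathfrak f$ by this ideal. Let $\mathcal P\subset\mathcal G$ be the local subgroup defined by $\mathfrak p$. We obtain an explicit covering

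$$\mathcal E_{\mathfrak p}:\qquad w_{x+e_1}=\mathcal L_xw_x,\quad w_{x+e_2}=\mathcal M_xw_x,\qquad w_x\in\mathcal G/\mathcal P .$$

A covering is *transitive* if $\hat{\mathfrak f}$ acts transitively on its fibre. This is the natural irreducibility condition. If the action has constant rank and is not transitive, it has a nonconstant invariant. Proposition 3 extends this invariant to a local first integral $I_{x+e_1}=I_{x+e_2}=I_x$.

**Theorem 5.**

1. *Every transitive covering of the edge system is equivalent to $\mathcal E_{\mathfrak p}$ for exactly one open subalgebra $\mathfrak p\subset\mathfrak f$, namely its stabiliser.*

2. *For every complex Lie group $H$, the gauge classes of $H$-valued Lax pairs of $\mathcal E_{\mathfrak p}$ correspond bijectively to the $H$-conjugacy classes of continuous homomorphisms $\pi:\mathfrak p\to\mathfrak h$. The class of $\pi$ is represented by*
$$\pi\big(S(w_{x+e_1})^{-1}\mathcal L_xS(w_x)\big),\qquad\pi\big(S(w_{x+e_2})^{-1}\mathcal M_xS(w_x)\big).\tag{10}$$
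*Here $\mathcal G$ is taken large enough for $\pi$ to integrate to $\mathcal P$, and $S:\mathcal G/\mathcal P\to\mathcal G$ is a local section through $1$.*

*Proof.* We use two standard facts about germs of transitive analytic actions. An ideal contained in the stabiliser acts trivially. For a finite-dimensional Lie algebra, the stabiliser determines the action up to a unique isomorphism.

For part 1, Proposition 2 and Lemma 4 show that the stabiliser in $\hat{\mathfrak f}$ is the preimage of an open $\mathfrak p$. The action therefore factors through some $\operatorname{Lie}\mathcal G$, and the fibre is isomorphic to $\mathcal G/\mathcal P$. By the computations above, this is the fibre of $\mathcal E_{\mathfrak p}$. Proposition 3 gives the equivalence, and shows that equivalent coverings have the same stabiliser.

For part 2, a Lax pair of $\mathcal E_{\mathfrak p}$ defines a covering $(w,\Phi)$ of the edge system. The stabiliser of $w_0^\circ$ acts on $\{w^\circ_0\}\times H$ by $\xi\Phi_0=-\pi(\xi)\Phi_0$. By Lemma 4 applied to its kernel, $\pi$ descends to a continuous homomorphism of $\mathfrak p$ that kills an ideal $(\mathfrak g\otimes J)\oplus\mathfrak m_k$. A gauge transformation gives the map of coverings $\Phi_x\mapsto\gamma_x\Phi_x(\gamma_0^\circ)^{-1}$, so it conjugates $\pi$. Constant gauge transformations realise all conjugations.

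Every continuous $\pi$ occurs. Indeed, Lemma 4 shows that it integrates to a suitable $\mathcal P$. The map $\Phi\mapsto\big(\Phi\mathcal P,\pi(S(\Phi\mathcal P)^{-1}\Phi)\big)$ takes the covering of $(\mathcal L,\mathcal M)$ to that of (10), so (10) has homomorphism $\pi$.

Suppose that two Lax pairs have the same $\pi$. Let $\mathfrak h$ act by right multiplication. Then $\hat{\mathfrak f}\oplus\mathfrak h$ acts transitively on both fibres with the same stabiliser, and it acts through a finite-dimensional quotient. The two fibres are therefore isomorphic, by a map that preserves $w_0$. By Proposition 3 and the remark after it, this map extends to a local one that commutes with right multiplication. It has the form $\Phi_x\mapsto\gamma_x\Phi_x$ with $\gamma$ local, and so it is a gauge transformation. ∎

For the three coverings of Section 2, formula (4) at $z=0$ and its leading term at $z=\infty$ give

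$$\delta_vG_x=-r_x(0)G_x,\qquad\delta_v\nu_x=-\operatorname{diag}\big(r_x(\infty)\big)\nu_x.\tag{11}$$

By (5) and (6), these are the actions of Proposition 2, with $K_t$, $K_s$ and $\eta$ acting as zero. The three coverings are thus transitive. Their stabilisers are $\mathfrak p=\mathfrak q\oplus\mathfrak m\oplus\mathbb C$, where

$$\mathfrak q=\{r\in\mathfrak g\otimes R:\ r(0)\in\mathfrak s_0,\ r(\infty)\in\mathfrak s_\infty\}$$

and the subalgebras $\mathfrak s_0,\mathfrak s_\infty\subset\mathfrak g$ are as follows.

| system | $\mathfrak s_0$ | $\mathfrak s_\infty$ |
|---|---|---|
| modified | strictly lower triangular | strictly upper triangular |
| Schwarzian | $0$ | upper triangular |
| two-component | $\mathbb CE_{31}$ | upper triangular |

Theorem 5 now lists all their Lax pairs.

## 5 Conservation laws and potentials

For $H=\mathbb C$, Theorem 5 identifies the conservation laws of $\mathcal E_{\mathfrak p}$, modulo trivial ones, with the continuous characters of $\mathfrak p$. Adjoining the potential of a nontrivial law gives a transitive covering whose stabiliser is the kernel of the character.

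This determines the full reach of the construction of [21]. The systems obtained from $\mathcal E_{\mathfrak p}$ by repeatedly adjoining potentials of nontrivial laws are exactly the $\mathcal E_{\mathfrak p'}$ for which $\mathfrak p'$ is joined to $\mathfrak p$ by a chain of open subalgebras, each an ideal of codimension one in the next.

We now compute the characters of $\mathfrak q\oplus\mathfrak m\oplus\mathbb C$. The summand $\mathbb C$ gives the law (8).

The continuous characters of $\mathfrak l[[t]]$ are spanned by the Taylor coefficients of $\ell_{11}(t)$. By the argument used for the diagonal blocks, the corresponding laws are the coefficients of the two differences of $\log(U_x)_{11}$. These differences are

$$\rho(t)=\log\frac{1-za^{(N)}\psi^{(N)}/\psi^{(1)}}{t},\qquad\sigma(t)=\log\big(1-zb^{(N)}\psi^{(N)}/\psi^{(1)}\big),\tag{12}$$

where $z=p(1-t)$. Modulo $t^k$, the vector $\psi$ may be taken to be any column of $L^\sharp_{n,m}\cdots L^\sharp_{n+k-1,m}$. Interchanging the lattice directions gives a second series. We call these the two *canonical sequences*.

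It remains to treat $\mathfrak q$. The quotient $\mathfrak q/[\mathfrak q,\mathfrak q]$ is a finitely generated $R$-module. It is supported at $0$ and $\infty$, because $\mathfrak g$ is perfect. The completion of $\mathfrak q$ at $0$ is $\mathfrak s_0+z\mathfrak g[[z]]$, with derived algebra $[\mathfrak s_0,\mathfrak s_0]+z[\mathfrak s_0,\mathfrak g]+z^2\mathfrak g[[z]]$. The same holds at $\infty$. Hence

$$\mathfrak q/[\mathfrak q,\mathfrak q]\cong\bigoplus_{\mathfrak s=\mathfrak s_0,\,\mathfrak s_\infty}\mathfrak s/[\mathfrak s,\mathfrak s]\oplus\mathfrak g/[\mathfrak s,\mathfrak g].\tag{13}$$

The dimension of $\mathfrak g/[\mathfrak s,\mathfrak g]$ is that of the centraliser of $\mathfrak s$. So a strictly triangular $\mathfrak s$ contributes $(N-1)+1$ and a triangular one $N-1$. The zero subalgebra contributes $N^2-1$, and $\mathbb CE_{31}\subset\mathfrak{sl}_3$ contributes $1+4$. We have proved the following.

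**Theorem 6.** *Modulo trivial laws, the conservation laws of the modified, the Schwarzian and the two-component system have a basis consisting of the two canonical sequences, the law (8), and respectively $2N$, $N^2+N-2$ and $7$ further laws.*

For system (1) we have $a^{(3)}=1/(\alpha^3\Delta_nf\,\Delta_ng)$ and $b^{(3)}=1/(\beta^3\Delta_mf\,\Delta_mg)$. The seven laws are:

| density $\rho$ | flux $\sigma$ | |
|---|---|---|
| $f_{n,m}\,\Delta_ng_{n,m}$ | $f_{n,m}\,\Delta_mg_{n,m}$ | |
| $a_{n,m}^{(3)}\,f_{n+1,m}^{\,i}\,g_{n,m}^{\,j}$ | $b_{n,m}^{(3)}\,f_{n,m+1}^{\,i}\,g_{n,m}^{\,j}$ | $i,j\in\{0,1\}$ |
| $\log a_{n,m}^{(j+n+m)}$ | $\log b_{n,m}^{(j+n+m)}$ | $j=1,2$ |

To verify this, solve the linear problem modulo $z^2$ in the form $\Phi_x=G_x(1+zQ_x)$. Then

$$\Delta_nQ_x=-a_x^{(3)}G_{x+e_1}^{-1}E_{13}G_x,$$

and similarly for $\Delta_m$. Up to sign, the potentials of the seven laws are $h$, the entries $Q_{13},Q_{12},Q_{23},Q_{22}$, and $\log\nu^{(j+n+m)}$.

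Now use $\delta_v\Phi_x=-r_x\Phi_x$ and (11). Up to sign, the seven characters are $r(0)_{31}$, the same four entries of $(G^\circ_0)^{-1}r'(0)G_0^\circ$, and two diagonal entries of $r(\infty)$. These are linearly independent on $\mathfrak q$, so they span the dual of (13).

## 6 Symmetries

In this section we consider the three systems of Section 2, on which $\mathfrak a$ acts by (4) and (11). They have the following symmetries, each given with an extension to the frames.

- **Two hierarchies.** These are $X_k=\delta_{t^{-k}E}$ and $Y_k=\delta_{s^{-k}E}$, $k\ge1$. They commute with one another. They are local because $r_x(t^{-k}E)$ depends only on $U_xEU_x^{-1}$ modulo $t^k$.

- **A non-autonomous symmetry.** Put $\partial=z\,d/dz$ and $r^*_x=n\,r_x(t^{-1}E)+m\,r_x(s^{-1}E)$, and define
$$D_*\Psi_x=-\partial\Psi_x+\tfrac1N\big(\partial\log t^ns^m\big)\Psi_x-r_x^*\Psi_x.$$
The poles of $(D_*\Psi_x)\Psi_x^{-1}$ cancel and its trace vanishes. As in Section 3, it follows that
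$$D_*L_x=L_xr^*_x-r^*_{x+e_1}L_x-\partial L_x+\tfrac1N(\partial\log t)L_x$$
is an admissible variation, and likewise for $M_x$. On $G_x$, $f_x$ and $g_x$ the field $D_*$ acts as $nX_1+mY_1$. On $\log\nu_x^{(i)}$ one adds the constant $(2i-N-1)/(2N)$. Evaluation deep in a half-plane gives $[D_*,\delta_v]=\delta_{\partial v}$.

- **Point symmetries.** For the modified system these are $\nu^{(i)}\mapsto c_i\nu^{(i)}$ and $\nu^{(i)}\mapsto c_{i-n-m}\nu^{(i)}$, with $\prod c_i=1$. For the Schwarzian system they are $G_x\mapsto G'_x$, where $G_x\gamma=B_xG'_x$ with $\gamma\in SL_N$ and $B_x$ upper triangular. For (1) they are the translations and scalings of $f$ and of $g$. The numbers of generators are $2N-2$, $N^2-1$ and $4$.

  Each extends to frames by $\Psi_x\mapsto B_x^{-1}\Psi_x$, with $B_x$ upper triangular and depending only on $w_x$. Evaluation deep in a half-plane shows that they commute with all $\delta_v$.

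**Theorem 7.** *For each of the three systems, the fields $X_k$, $Y_k$ $(k\geq1)$, $D_*$ and the generators of the point symmetries form a basis of the space of all symmetries.*

*Proof.* We allow the coefficients of the series $c$ in $\delta_c$ to be functions, and begin with three observations.

(a) A vector field that kills $a_x,b_x,w_x$ on a half-plane $\pm n\gg0$ equals $\delta_c$ with $c\in\mathfrak n^\pm((t))\oplus\mathfrak m$, and similarly for $m$. If it kills them everywhere, then $c\in\mathfrak m$. This is Lemma 1, applied at a vertex of the half-plane.

(b) Let $c$ lie in the sum of $\mathfrak m$, one of the spaces $\mathfrak n^\pm((t))$ and one of the spaces $\mathfrak n^\pm((s))$. Then $\delta_c=0$ implies $c=0$, since $\delta_c\Psi_x=\Psi_xc$ at a suitable vertex.

(c) Each of $\mathfrak g((t))$ and $\mathfrak g((s))$ acts transitively on the frame and $w_0$ together. This holds because the matrix $r$ in the transitivity argument of Section 3 can also be given prescribed admissible values at $0$ and $\infty$.

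*Step 1: a symmetry normalises the dressing action.* Let $D$ be a symmetry, extended to the frames in any way. For a half-plane element $v$, locality implies that $[D,\delta_v]$ kills $a,b,w$ on a smaller half-plane. By (a),

$$[D,\delta_v]=\delta_{c(v)},\qquad c(v)=c_0(v)+c_1(v)+c_2(v).$$

Here $c_0(v)$ lies in the same space as $v$, while $c_1(v)\in\mathfrak l[[t]]$ and $c_2(v)\in\mathfrak l[[s]]$. For $v$ of type $t$ and $u$ of type $s$, the Jacobi identity and (b) give

$$\delta_uc(v)-\delta_vc(u)=[c_2(v),u]+[v,c_1(u)].\tag{14}$$

We may change the extension of $D$ by $\delta_\mu$, where $\mu\in\mathfrak m$ has function coefficients. This adds $[\mu,v]$ to $c_0(v)$. The map $\operatorname{ad}:\mathfrak l\to\mathfrak{gl}(\mathfrak n^+)$ is bijective. So we can arrange that $c_0(E_{1j})$ contains only negative powers, for the constant elements $E_{1j}$ of both types.

One component of (14) is $\delta_uc_0(E_{1j})=[E_{1j},c_1(u)]$. Its left side has only negative powers and its right side has none. Hence $c_1(u)=0$, and in the same way $c_2(v)=0$. Now (14) splits into $\delta_uc(v)=0$ and $\delta_vc(u)=0$. By (c), all $c(v)$ and $c(u)$ are constant.

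Since the half-plane elements generate $\mathfrak a$, we get $[D,\delta_v]=\delta_{\mathsf dv}$ for a derivation $\mathsf d$ of $\mathfrak a$ that preserves both summands.

*Step 2: removing the hierarchies.* By Whitehead's lemma, $\mathsf d$ agrees on constant matrices with some $\operatorname{ad}y$, $y\in\mathfrak a$. The difference commutes with $\mathfrak g$. So $\mathsf d=\operatorname{ad}y+\theta$, where $\theta$ is a pair of derivations of $\mathbb C((t))$ and $\mathbb C((s))$. The $\mathfrak l$-part of $\mathsf dv$ is regular for every half-plane element $v$, which forces $y$ to be block diagonal.

For $\ell\in\mathfrak m$, the field $\delta_{\mathsf d\ell}=[D,\delta_\ell]$ kills all $a,b,w$. By (a) it equals $\delta_\mu$ with $\mu\in\mathfrak m$. Commuting with $\delta_{E_{1j}}$ and using (b) shows that $[\mathsf d\ell,E_{1j}]=[\mu,E_{1j}]$ is regular. Hence $\mathsf d\mathfrak m\subset\mathfrak m$.

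Taking $\ell$ constant, we find that the polar part of $y$ is central in $\mathfrak l$. It is therefore a combination of the $t^{-k}E$ and $s^{-k}E$. Taking $\ell$ to be a power series times $E$, we find that $\theta$ preserves power series. So $\theta$ is a pair of regular formal vector fields.

On $a,b,w$ the field $\delta_y$ is a combination of the $X_k$ and $Y_k$. After subtracting it we have $\mathsf d=\theta$.

*Step 3: removing $D_*$.* Choose $v_0\in\mathfrak a$ such that $D-\delta_{v_0}$ vanishes at the reference point. To do so, use $\mathfrak r$ to match $w_0$ and $\mathfrak k$ to match the frame. Then $\theta-\operatorname{ad}v_0$ preserves the stabiliser $(\Psi_0^\circ)^{-1}\mathfrak q\,\Psi_0^\circ$. Equivalently, $\mathfrak q$ is preserved by

$$\nabla=\theta+\operatorname{ad}y',\qquad y'=-\big(\Psi_0^\circ v_0+\theta\Psi_0^\circ\big)(\Psi_0^\circ)^{-1}.$$

For $F\in R$ and $r\in\mathfrak q$ we have $\theta(F)r=\nabla(Fr)-F\nabla r\in\mathfrak q$. So $\theta(F)$ is a rational function that preserves the finitely generated $R$-module $\mathfrak q$, and hence it lies in $R$. Thus $\theta$ is a holomorphic vector field on the whole Riemann sphere.

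Since $\nabla$ preserves $[\mathfrak q,\mathfrak q]$, the field $\theta$ preserves the annihilator of (13). This is a nonzero ideal vanishing at $0$ and $\infty$, so $\theta$ vanishes at both points. It is therefore a multiple of $\partial$. After subtracting that multiple of $D_*$, the field $D$ commutes with $\mathfrak a$.

*Step 4: the remainder is a point symmetry.* By transitivity, a field commuting with $\mathfrak a$ is determined by its value at the reference point. By Step 3 with $\theta=0$, this value is given by the class modulo $\mathfrak q$ of an element $y'$ with $[y',\mathfrak q]\subset\mathfrak q$. Such a $y'$ is rational, with poles at most at $p$, $q$, $0$ and $\infty$.

Suppose that $y'$ has a pole at $0$, with leading coefficient $y_0$. The pole must be simple, with $[y_0,\mathfrak g]\subset\mathfrak s_0$ and $[y_0,\mathfrak s_0]=0$. Then $(\operatorname{ad}y_0)^2=0$, which is impossible for $y_0\ne0$ in $\mathfrak{sl}_N$. The same applies at $\infty$.

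So $y'\in\mathfrak g\otimes R$, and its values at $0$ and $\infty$ lie in the normalisers $\mathcal N(\mathfrak s_0)$ and $\mathcal N(\mathfrak s_\infty)$. The fields commuting with $\mathfrak a$ therefore form a space of dimension at most

$$\dim\mathcal N(\mathfrak s_0)/\mathfrak s_0+\dim\mathcal N(\mathfrak s_\infty)/\mathfrak s_\infty .$$

For the three systems this number is $2N-2$, $N^2-1$ and $4$. The point symmetries fill this space.

*Step 5: independence.* If a combination of the listed fields kills all $a,b,w$, then by (a) it equals $\delta_\mu$ with $\mu\in\mathfrak m$. By (b), its derivation $\mathsf d$ acts on $\mathfrak n^+((t))$ and $\mathfrak n^+((s))$ as $\operatorname{ad}\mu$. It is thus linear over Laurent series, which excludes $D_*$. It also preserves power series, which excludes the $X_k$ and $Y_k$. The point symmetries are plainly independent. ∎

We close by listing the resulting basis of symmetries for system (1). Write $\psi_x\psi^*_x=\sum_jP_jt^j$, where the $P_j$ are computed from the adjugates as in Lemma 1.

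- **Point symmetries.** These are $\partial_f$, $\partial_g$, $f\partial_f$ and $g\partial_g$.

- **The hierarchy in the $n$ direction.** By (11),
$$X_kf=\sum_{j<k}(P_j)_{21},\qquad X_kg=\sum_{j<k}(P_j)_{32}.$$
Its first member is the symmetry found in [21]:
$$X_1f_{n,m}=(\Delta_nf_{n-1,m})\,W_{n,m},\qquad X_1g_{n,m}=(\Delta_ng_{n,m})\,W_{n,m},$$
$$W_{n,m}=\frac{\Delta_nf_{n,m}\,\Delta_ng_{n-1,m}}{\Delta_nf_{n,m}\,\Delta_ng_{n,m}+\Delta_nf_{n,m}\,\Delta_ng_{n-1,m}+\Delta_nf_{n-1,m}\,\Delta_ng_{n-1,m}}.$$

- **The hierarchy in the $m$ direction.** The $Y_k$ follow by interchanging the lattice directions and $\alpha$ with $\beta$.

- **The non-autonomous symmetry.** It acts on $f_{n,m}$ and $g_{n,m}$ as $nX_1+mY_1$, and is proportional to the sum of the two master symmetries of [21].

## References

1. Atkinson J. (2008) Bäcklund transformations for integrable lattice equations. *J. Phys. A* **41** 135202.
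2. Atkinson J., Lobb S. B. and Nijhoff F. W. (2012) An integrable multicomponent quad-equation and its Lagrangian formulation. *Theor. Math. Phys.* **173** 1644–1653.
3. Cheng J.-W. and Zhang D.-J. (2012) Conservation laws of some lattice equations. arXiv:1212.2319.
4. Damjanović D. and Katok A. (2005) Periodic cycle functionals and cocycle rigidity for certain partially hyperbolic $\mathbb R^k$ actions. *Discrete Contin. Dyn. Syst.* **13** 985–1005.
5. Doliwa A. (2013) Non-commutative lattice modified Gel'fand–Dikii systems. arXiv:1302.5594.
6. Fordy A. P. and Xenitidis P. (2017) $\mathbb Z_N$ graded discrete Lax pairs and integrable difference equations. *J. Phys. A* **50** 165205.
7. Garland H. (1980) The arithmetic theory of loop groups. *Publ. Math. IHÉS* **52** 5–136.
8. Habibullin I. T. and Poptsova M. N. (2014) Asymptotic diagonalization of the discrete Lax pair around singularities and conservation laws for dynamical systems. arXiv:1408.4580.
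9. Igonin S. (2006) Coverings and fundamental algebras for partial differential equations. *J. Geom. Phys.* **56** 939–998; arXiv:nlin/0301042.
10. Igonin S. (2026) The gauge action on semi-discrete Lax representations, its invariants, and Lax–Miura type constructions. arXiv:2604.20830.
11. Krasil'shchik I. S. and Vinogradov A. M. (1989) Nonlocal trends in the geometry of differential equations. *Acta Appl. Math.* **15** 161–209.
12. Mikhailov A. V. (2015) Formal diagonalisation of Lax–Darboux schemes. arXiv:1512.07664.
13. Nijhoff F. W. (1996) On some "Schwarzian equations" and their discrete analogues. In: *Algebraic Aspects of Integrable Systems*, Birkhäuser, 237–260.
14. Nijhoff F. W., Papageorgiou V. G., Capel H. W. and Quispel G. R. W. (1992) The lattice Gel'fand–Dikii hierarchy. *Inverse Problems* **8** 597–621.
15. Nijhoff F., Peng L., Zhang C. and Zhang D.-J. (2026) PGL(3)-invariant integrable systems from factorisation of linear differential and difference operators. arXiv:2603.18386.
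16. Rasin O. G. and Hydon P. E. (2007) Conservation laws for integrable difference equations. *J. Phys. A* **40** 12763–12773.
17. Rasin O. G. and Hydon P. E. (2007) Symmetries of integrable difference equations on the quad-graph. *Stud. Appl. Math.* **119** 253–269.
18. Segal G. and Wilson G. (1985) Loop groups and equations of KdV type. *Publ. Math. IHÉS* **61** 5–65.
19. Vinhage K. and Wang Z. J. (2019) Local rigidity of higher rank homogeneous abelian actions: a complete solution via the geometric method. *Geom. Dedicata* **200** 385–439.
20. Wahlquist H. D. and Estabrook F. B. (1975) Prolongation structures of nonlinear evolution equations. *J. Math. Phys.* **16** 1–7.
21. Xenitidis P. and Nijhoff F. (2012) Lattice Schwarzian Boussinesq equation and two-component systems. arXiv:1202.5767.
22. Xenitidis P. and Nijhoff F. (2012) Symmetries and conservation laws of lattice Boussinesq equations. *Phys. Lett. A* **376** 2394–2401.
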